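\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\stage}[1]{\medskip\noindent{\bf #1}}

\title{The longest cycle in biased Walker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(1:b)$ Walker-Breaker game on $K_n$, Walker claims one edge per round along a walk, and Breaker claims $b$ edges per round. Clemens and Tran proved that Walker can create a cycle of length $n-O(b)$ when $b\le n/\ln^2n$. We determine the exact answer in a larger range: for an absolute constant $c>0$ and all $b\le cn/\ln n$, the longest cycle that Walker can guarantee as second player has length $n-2b$. For all biases up to $cn$ we show that this length is $n-2b-O(b^2/n)$.
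\end{abstract}

\section{Introduction}

In a $(1:b)$ Maker-Breaker game on $K_n$, two players take turns in claiming edges, one per turn for Maker and $b$ per turn for Breaker, and Maker tries to occupy a prescribed structure. The study of these games goes back to Chv\'atal and Erd\H{o}s~\cite{CE}. Krivelevich showed that Maker can build a Hamilton cycle for biases up to $(1-o(1))n/\ln n$~\cite{K11}, and a cycle of linear length for biases up to $(1-\varepsilon)n/2$~\cite{K19}. By a result of Bednarska and Pikhurko~\cite{BP}, she cannot build any cycle once $b\ge n/2$.

Walker-Breaker games were introduced by Espig, Frieze, Krivelevich and Pegden~\cite{EFKP}. Here Maker, now called Walker, stands at a vertex. In each move she traverses an incident edge which does not belong to Breaker, and claims it unless she owns it already. Breaker may claim any $b$ unclaimed edges. It is shown in~\cite{EFKP} that for constant $b$ and large $n$, Walker visits exactly $n-2b+1$ vertices under optimal play, and it is asked there how long a cycle she can create.

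We let Walker announce her starting vertex, after which Breaker moves first. Let $\cyc(n,b)$ be the largest $k$ such that Walker can create a cycle of length at least $k$. Clemens and Tran~\cite{CT} proved that $\cyc(n,1)=n-2$ for large $n$, and that
\[
n-O(b)\le \cyc(n,b)\le n-b\qquad\text{for } b\le n/\ln^2 n.
\]
Later work has treated spanning structures when Walker makes two moves per round, on complete graphs~\cite{FM} and on random graphs~\cite{CGM}. To our knowledge, the bounds of~\cite{CT} have not been improved. We determine $\cyc(n,b)$ exactly throughout their range, and beyond it.

\begin{theorem}\label{thm:exact}
There is a constant $c>0$ such that, for all integers $n\ge2$ and $1\le b\le cn/\ln n$,
\[
\cyc(n,b)=n-2b.
\]
\end{theorem}

For larger biases we obtain the same formula up to an error term.

\begin{theorem}\label{thm:linear}
There are constants $c,C>0$ such that, for all integers $1\le b\le cn$,
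\[
n-2b-Cb^2/n\le\cyc(n,b)\le n-2b.
\]
In particular, $\cyc(n,b)=n-(2+o(1))b$ whenever $b=o(n)$.
\end{theorem}

Both lower bounds also hold if Walker moves first. The upper bound uses Breaker's strategy from~\cite{CT}, with single vertices replaced by sets of size $b$.

The main difficulty in Theorem~\ref{thm:exact} is that Breaker can isolate a vertex in $n/b$ rounds. Walker can therefore waste more moves than this only if Breaker has wasted edges. Our count of moves against edges refines the depth first search argument of~\cite{EFKP}: a vertex pays for one move when it is first visited, and for another when Breaker has cut it off from the unvisited vertices. We combine this count with P\'osa's rotations~\cite{P}.

Section~\ref{sec:prelim} collects some tools. In Section~\ref{sec:forest} Walker covers almost all vertices by a small number of paths. We prove both theorems in Section~\ref{sec:main}, postponing the central counting argument to Section~\ref{sec:count}. Section~\ref{sec:remarks} contains open problems.

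\subsection{Notation}

Let $V=V(K_n)$, and let $W$ and $B$ be the current graphs of Walker and Breaker. We write $d_B(v,X)$ for the number of Breaker's edges from $v$ to $X$, and $e_B(X)$ for the number inside $X$. An edge is \emph{open} if it is not in $B$. The number of open edges from $v$ to $X$ is $o(v,X)$, and $o(v)=o(v,V)$. These quantities are evaluated at Walker's turns.

A \emph{linear forest} is a union of vertex-disjoint paths. Its \emph{ends} are the ends of these paths, where an isolated vertex counts twice. We often identify a graph with its vertex set, write $x^+=\max\{x,0\}$, and omit inessential rounding.

We fix constants $1\gg\alpha\gg\gamma\gg1/K\gg\beta\gg c>0$, each sufficiently small in terms of the previous ones, with $K$ an integer. Constants in $O(\cdot)$ may depend on $\alpha,\gamma,K,\beta$, but not on $c$. Thus a term $O(b)$ is much smaller than $\beta n$ when $b\le cn$, and so is a term $O(b\ln n)$ when $b\le cn/\ln n$. Since $b\ge1$, either assumption makes $n$ large.

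\section{Preliminaries}\label{sec:prelim}

All our strategies for Walker last fewer than $4n$ rounds. We use this bound, and similar bounds below, inductively: when justifying a move we assume them for the play so far. In particular, $e(B)\le4bn$.

A vertex $v$ is \emph{light} if $o(v)\ge\alpha n$, and \emph{heavy} otherwise. It is \emph{quiet} if $d_B(v)\le Kb/2$. At most $9b$ vertices are heavy, and all but $16n/K$ are quiet. If Walker's position was light $O(1)$ rounds ago, she can choose her next vertex outside any given set of size $\alpha n/2$. We use this without further comment.

Let $e$ be an end of a linear forest $F$, and let $eq\notin F$, where $q$ is a non-isolated vertex of $F$. For a suitable neighbour $q'$ of $q$, the graph $F+eq-qq'$ is a linear forest in which $q'$ replaces $e$ as an end. This is a \emph{rotation} with \emph{pivot} $q$. If $q$ lies on the path of $e$, then $q'$ is its neighbour towards $e$; otherwise any neighbour will do. Walker, standing at $e$, \emph{rotates} by moving to $q$ and then to $q'$. We shall need the following observation.
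\begin{itemize}
\item[(R)] If $d_F(q)=2$ and $y$ is an end of a path not containing $e$, then $q'$ can be chosen so that $y$ and $q'$ lie on different paths after the rotation.
\end{itemize}
Indeed, the choice matters only if $q$ lies on the path of $y$, and then we take $q'$ on the side away from $y$.

\begin{lemma}\label{lem:path}
Let $b\le cn$. Suppose that after at most $\beta n/10$ rounds Walker stands at the last vertex $y$ of a path $Q_0\subseteq W$, with $o(y)\ge\beta n$. Let $X\subseteq V\setminus Q_0$ and $N\subseteq V$ satisfy $|X|\ge n-\beta n/10$ and $|N|\le\gamma n$. Then she can create a path $Q$ which begins with $Q_0$ and has vertex set $Q_0\cup(X\setminus X_0)$, where $X_0\subseteq X$ and $|X_0|=Kb$, such that the following hold for some $r_0\ge0$.
\begin{enumerate}
\item[(i)] She uses $|X\setminus X_0|+2r_0+2\le3n$ moves, and $r_0$ vertices $v\in Q$ have $d_B(v,X_0)\ge(K-9)b$.
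\item[(ii)] At her next turn she stands at the last vertex of $Q$. It is light and has at least $2b$ open edges to light vertices of $X_0$.
\item[(iii)] All vertices of $N\cap X_0$ are heavy.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever she can, Walker appends a light uncovered vertex of $X$ to her path, choosing it in $N$ if possible. Otherwise she is \emph{stuck}, and she rotates to a quiet end, using a pivot outside $Q_0$. When $Kb$ vertices of $X$ remain, she makes one last such rotation.

She is not stuck at $y$. After a rotation she has at least $Kb/2-11b\ge 2b$ open edges to light uncovered vertices of $X$. Hence she can be stuck only at a vertex that she has just appended, and there the rotation is possible. Let $r_0$ count these vertices. Each is joined in $B$ to all light vertices of $X_0$, so (i) and (ii) hold.

Suppose that $z\in N\cap X_0$ is light. From each appended vertex except the last, either she moved into $N$, or the edge to $z$ was Breaker's. Thus $o(z)\le\beta n/10+Kb+|N|+1<\alpha n$, a contradiction.
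\end{proof}

Call a path \emph{stable} if, in each initial and each final segment, at least an $\alpha$-fraction of the vertices are light.

\begin{lemma}\label{lem:stable}
Let $H$ be a path, or a cycle of length more than $36b$, with $h$ heavy vertices. Let $Y(H)$ be the set of vertices lying in a subpath in which at least half of the vertices are heavy. Then $Y(H)$ contains all heavy vertices of $H$, and $|Y(H)|\le4h\le36b$. A component of $H[Y(H)]$ is stable if it contains no end of $H$, or if $H$ is a stable path.
\end{lemma}

\begin{proof}
The size bound is the usual covering argument for intervals: a minimal family of such subpaths covering $Y(H)$ covers each vertex at most twice. If more than half of an initial or final segment of a component is heavy, then this segment starts at an end of $H$, since otherwise the adjacent vertex outside the component would belong to $Y(H)$.
\end{proof}

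\section{Creating almost spanning linear forests}\label{sec:forest}

In this section $b\le cn/\ln n$. We describe the first five stages of Walker's strategy. From the end of Stage I on, she keeps a growing set $M$ of \emph{collected} vertices, with $W[M]$ connected. Every vertex that she visits from then on joins $M$. Put
\[
U=V\setminus M,\qquad j=2b-|U|,\qquad \ell=|\{v\in M: v\text{ is heavy}\}|.
\]
As $|M|=n-2b+j$, she can afford to leave $j$ collected vertices out of her cycle.

Stages I--III create a long path with a cycle at each end. In Stages IV and V she collects further vertices, until Breaker has to spend most of each move on protecting the remaining ones.

\stage{Stage I.} Walker builds a path $v_1v_2\dots$, always moving to a new quiet vertex. After $2Kb$ moves, time is divided into epochs of $Kb$ moves. Put $a_0=0$ and $a_s=\lfloor(1+\alpha)a_{s-1}\rfloor+1$, and call $v$ \emph{thin} if $o(v)<2\beta n$. In epoch $s$, as soon as her position $v_t$ has an open edge to a non-thin vertex $v_i$ with $i\le a_s$, she moves to $v_i$. This closes a cycle $C_1=v_i\dots v_t$.

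If epoch $s$ passes without such a move, then $v_1,\dots,v_{a_s}$ all have Breaker degree at least $Kb$. If the path then has $t$ vertices, it follows that $a_s\le2t/K$ and $a_{s+1}\le t/2$. Since $a_s$ grows exponentially, she closes $C_1$ with $t=O(b\ln n)$. Moreover, $|C_1|\ge Kb$ and
\begin{equation}\label{eq:marked}
\text{all but at most $\alpha i+1$ of $v_1,\dots,v_i$ have Breaker degree at least $Kb$.}
\end{equation}
The letter $i$ keeps this meaning in the proof of Theorem~\ref{thm:exact}, and ``thin'' now refers to the moment of her move to $v_i$. Let $h$ be the number of non-thin vertices among $v_1,\dots,v_i$.
\begin{itemize}
\item[\bf Ia.] Suppose that $h>4\alpha i+8$. She walks along $v_iv_{i-1}\dots$ through $\lceil h/2\rceil$ non-thin vertices, and then on to the first vertex $v_{i'}$ with $o(v_{i'})\ge\beta n$ at her turn there. It exists because at most $2bi/(\beta n)\le\alpha i$ vertices lose $\beta n$ open edges meanwhile. The \emph{tail} is defined to be empty, and $N=\emptyset$.
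\item[\bf Ib.] Otherwise she stays at $v_i$. We put $i'=i$ and call $v_1\dots v_{i-1}$ the \emph{tail}. Let $N$ be the set of vertices with at least $\alpha i$ open edges to thin tail vertices. Then $|N|\le2\beta n/\alpha\le\gamma n$. As at most $4bt/n$ vertices are thin, we have $i\le\beta b+9$.
\end{itemize}
Put $Q_0=v_{i+1}\dots v_tv_i\dots v_{i'}$ and $M=V(Q_0)$. She has made $|M|+i-1$ moves. We let $D$ denote the set of uncollected tail vertices; it will always be an initial segment of the tail.

\stage{Stage II.} Walker applies Lemma~\ref{lem:path} with $X=U\setminus D$ and obtains a path $Q$. Let $U_0=X_0\cup D$ be the set $U$ at the end of this stage, so that $Kb\le|U_0|=O(b)$.

\medskip
We now specify which vertices she can enter without being trapped. Some collected vertices, $O(b)$ in total, will be declared \emph{frozen} for the rest of the game. We freeze $v_i$ now, and each tail vertex when it is collected. Let $G$ be the set of light unfrozen vertices of $M$, let $P$ be the set of light vertices of $U$, and put
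\begin{align*}
A_1&=D\cup\{z\in U:o(z,G\cup P)\ge b+2\},\\
A&=D\cup\{z\in U:o(z,G\cup A_1)\ge b+2\},\qquad Z=U\setminus A.
\end{align*}
Then $P\subseteq A_1\subseteq A$. The set $G\cup P$ can only shrink during the game. Hence so can $A_1$, $G\cup A_1$ and $A$.

\begin{claim}\label{cl:escape}
Suppose that Walker moves from $v\in M$ to $z\in A$, and let all sets refer to the moment before this move. Then she can \emph{escape}: she can follow a path with at most two edges from $z$ to $(G\cup P\cup D)\setminus\{v\}$ whose vertices, except the last, lie in $A\setminus(P\cup D)$.
\end{claim}

\begin{proof}
If $z\in P\cup D$, she need not move. For any other $z\in A_1$, one of $b+1$ open edges to $(G\cup P)\setminus\{v\}$ survives Breaker's move. If $z\notin A_1$, take $b+1$ open edges $zw$ with $w\in(G\cup A_1)\setminus\{v\}$. For each, form the set consisting of $zw$ and, if $w\notin G\cup P\cup D$, of $b+1$ open edges from $w$ to $(G\cup P)\setminus\{v\}$. These sets are disjoint, so Breaker's move misses one of them, and she uses that one.
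\end{proof}

\stage{Stage III.} As long as her position has an open edge to $A\setminus D$, Walker makes a \emph{greedy move}: among the available vertices $z\in A\setminus D$ she chooses one maximizing $o(z,U)$, and appends it to $Q$. Throughout these moves, every vertex whose successor on $Q$ is heavy is frozen. There is at least one greedy move, by Lemma~\ref{lem:path}(ii). After the last one she escapes to a vertex $w$, appending new vertices to $Q$. With the sets as in Claim~\ref{cl:escape}, she continues as follows.
\begin{itemize}
\item If $w\in D$, she follows the tail to $v_i$, appending the tail vertices that she passes.
\item If $w\in P\setminus D$, she moves to a vertex of $Q$ which is not among its last $Kb$ vertices.
\item If $w\in G$ is among the last $Kb$ vertices of $Q$, she completes the rotation with pivot $w$. The new end was light at her last greedy move, because $w$ was unfrozen. She continues as in the previous case.
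\item For any other $w\in G$, no further move is needed.
\end{itemize}
In each case her last move closes a cycle $C_2$ containing the last $Kb$ vertices of $Q$. The path $Q$ is now fixed. Let $Q^\circ$ be obtained by removing its first and last $\gamma n$ vertices, so $Q^\circ$ avoids $C_1$ and $U_0$.

Finally she \emph{retreats}, that is, she follows a depth first search of $W[M]$ until she stands on a light vertex. This takes at most $2\ell$ moves. From there she moves to a quiet vertex $w_0\in Q^\circ$. Fix a subpath $I\subseteq Q^\circ$ with $\gamma n$ vertices which ends at $w_0$.

\medskip
The remaining stages use the following operations. Suppose that Walker stands at an unfrozen vertex $v$ with an open edge to $A$. In a \emph{grab} she takes such an edge and escapes. If the escape ends in $P\setminus D$, she makes one more move, to $G\setminus\{v\}$; these sets refer to the start of the grab. Then she retraces her steps to $v$. The path she has traversed is an \emph{ear}, and all its vertices are frozen. If it ends at $v_k\in D$, then all vertices of $D$ with index at least $k$ are collected. Ears are pairwise disjoint and have at most three interior vertices. Every grab shrinks $A$.

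To \emph{inspect} her position $v$, she declares it \emph{spent} if $o(v,A)=0$. Otherwise she makes a grab, provided that $v$ is unfrozen. So an inspected vertex is afterwards spent or frozen, and a spent vertex never again has an open edge to $A$. Only $O(b)$ vertices will be spent.

Let $G'$ be the set of unspent vertices of $G$. Call $v\in G'$ \emph{hot} if $o(v,A)>b$, and define its \emph{defect} by
\[
\delta(v)=d_B(v,M)+(b-o(v,A))^+.
\]
Defects never decrease. Let $\kappa\ge0$ be the least integer such that at most $\gamma n$ vertices of $G'$ have defect larger than $\kappa$. Clearly $\kappa=O(b)$. A vertex $p\in G'\cap Q^\circ$ is \emph{typical} if $\delta(p)\le\kappa$ and, in every subpath of $Q$ starting at $p$, at most half of the vertices have Breaker degree at least $n/2$. By the covering argument of Lemma~\ref{lem:stable}, the last condition excludes $O(b)$ vertices. So all but $4\gamma n$ vertices are typical, and they have Breaker degree at most $\kappa+|U|=O(b)$.

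\begin{claim}\label{cl:pressure}
Let $p$ and $p'$ be typical, and let $\kappa$ have its current value. Suppose that Walker moves to $p$ and then to $p'$, that $A$ does not change meanwhile, and that neither vertex has an open edge to $A$ at her turn there. Then $d_B(p',M)\le3\kappa$ at her turn at $p'$.
\end{claim}

\begin{proof}
Breaker has used at least $2(b-\kappa)$ of his $2b$ edges between $\{p,p'\}$ and $A$. So $d_B(p',M)$, which was at most $\kappa$, has grown by at most $2\kappa$.
\end{proof}

\stage{Stage IV.} Apart from grabs, Walker's moves in this stage form a path $L$ starting at $w_0$. At each later vertex of $L$ she takes an open edge to $P\setminus D$ if there is one. A maximal sequence of such moves is a \emph{run}. If there is no such edge, she inspects the vertex and then continues as described below.

The stage consists of \emph{steps}. At the start of a step, let $y$ be her position. She maintains a linear forest $F\subseteq W$ on $Q\cup L$ without isolated vertices, whose ends, except for the ends of $Q$ and possibly $y$, lie in $Q^\circ\setminus(I\cup L)$. Initially $F=Q$. Let $\varphi$ be the number of ends other than $y$. The steps stop when
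\begin{equation}\label{eq:stop}
\text{more than $\gamma n$ vertices of $G'$ are not hot,\quad and\quad}\varphi\le3\kappa+\ell+3.
\end{equation}
Otherwise she chooses a subpath $app'a'a''$ of $F$ such that $yp$ is open, $p$ and $p'$ are typical, and $p$ has distance at least $5$ in $F$ from all ends and from all vertices outside $Q^\circ\setminus(I\cup L)$. If the first condition of \eqref{eq:stop} fails, she takes $p$ hot. If $y$ is an end, she orients the subpath so that $F+yp-pp'$ is a rotation. Apart from the openness of $yp$, these conditions exclude at most $100\gamma n$ vertices $p$, so the choice is possible.

Call an end $e$ \emph{admissible} if it is light at the start of the step, differs from $y$ and the ends of $Q$, and, in case $y$ is an end, is not on the path of $p'$ in $F+yp-pp'$. She moves to $p$, then to $p'$, and then to an admissible end $e$ if possible. If a run starts at $p$, $p'$ or $e$, the step finishes with that run. We update $F$ as follows.
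\begin{itemize}
\item Suppose there is no run. If $y$ is an end, perform the rotation, and add $p'e$ if she has reached $e$. If $y$ is not an end, leave $F$ unchanged.
\item Suppose there is a run. Add its edges. Delete $pp'$ if it starts at $p$, and delete $p'a'$ if it starts at $p'$. If $y$ is an end, also replace $ap$ by $yp$; if moreover the run starts at $e$, delete $a'a''$.
\end{itemize}
In the second case, whatever is attached to $y$ has been cut off on both sides, so no cycle arises. In all cases the properties of $F$ and $L$ are preserved, and $\varphi$ grows by at most $2$.

Suppose that $A$ does not change during a step. Then there is no run or grab, so $p$ was not hot, and hence $\varphi>3\kappa+\ell+3$. There are more than $3\kappa$ admissible ends. By Claim~\ref{cl:pressure} she reaches one, and $\varphi$ drops by $1$. Since $A$ changes in at most $|U_0|$ steps, \eqref{eq:stop} holds after $O(b)$ steps and $O(b)$ moves. Let $F_0$ be the forest at that time.

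She now moves to a quiet vertex of $Q^\circ\setminus(I\cup L)$, and then to a quiet vertex of $I$ at distance at least $Kb$ from $w_0$ along $I$. This closes a cycle $C_3\supseteq L$ of length at least $Kb$ which avoids $C_1$ and the tail.

\medskip
We need one more operation. Let $F\subseteq W$ be a linear forest which has $O(b)$ paths and misses $O(b)$ vertices. In a \emph{probe}, Walker moves to a typical vertex $p$ which has distance at least $3$ in $F$ from the ends and whose two neighbours in $F$ are typical. She inspects $p$, moves to one of these neighbours $p'$, and inspects $p'$. She repeats this until $A$ stays unchanged during a repetition. She may choose either neighbour, and may avoid any further $\gamma n$ choices of $p$. By Claim~\ref{cl:pressure}, a probe ends at a vertex $p'$ with $d_B(p',M)\le3\kappa$, where $\kappa$ is taken at the start of the last repetition. All probes together need at most $|U_0|$ additional repetitions.

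\stage{Stage V.} Walker makes a probe, using $F_0$. If she then has an open edge to a hot vertex, she moves there, inspects it, and repeats Stage V. Each such visit shrinks $A$: either she makes a grab, or Breaker's move has sent a vertex from $A$ to $Z$. So the stage ends after $O(b)$ moves, and then at most $3\kappa$ vertices are hot, with $\kappa$ as in the last probe. All vertices collected after Stage IV are frozen, so no new hot vertices will appear.

\medskip
Let $g$ be the number of grabs made after Stage IV. The following proposition is proved in Section~\ref{sec:count}.

\begin{proposition}\label{prop:count}
Consider a turn of Walker after Stage V and outside a grab. Suppose that since Stage V she has made only $O(b)$ probes and $O((j^++\ell+1)\ln n)$ further moves, the latter inside $M$. Then $j\ge0$ and $\ell\le1.01(j+1)$. Moreover, $g$ and all values of $\kappa$ from the moment of \eqref{eq:stop} on are at most $K(j+1)$.
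\end{proposition}

Thus Walker has room to spare if her cycle includes a fixed proportion of the heavy collected vertices. The cycles $C_1,C_2,C_3$ and the ears make this possible.

\begin{lemma}\label{lem:forest}
In the situation of Proposition~\ref{prop:count}, $W[M]$ contains a linear forest with $O(j+1)$ paths, all stable, which misses at most $0.98\ell$ vertices of $M$.
\end{lemma}

\begin{proof}
A grab in Stage IV begins with a move to a heavy vertex or to $D$, and in the latter case its ear has no interior. So the ears have at most $3(\ell+g)$ interior vertices. Add these to $F_0$ as isolated vertices, and add the collected tail vertices outside $Q$ as one path. By \eqref{eq:stop} and Proposition~\ref{prop:count}, we get a spanning linear forest $F_1$ of $W[M]$ with $O(j+1)$ paths.

If some ear ends in the tail, let the last such ear run from $v$ to $v_k$, and extend it by $v_k\dots v_i$. As $v$ was unfrozen, it lies in $Q\cup L$ and is neither $v_i$ nor a tail vertex. We prolong this path by $40b$ vertices at both ends, obtaining a path $Q^*$. If $v\in C_1$, we use the two ends of the longer arc of $C_1$ between $v$ and $v_i$. Otherwise we follow $C_1$ from $v_i$, and from $v$ we follow $Q$ towards its middle, or $C_3$ if $v\notin Q$.

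Let $M_1$ consist of the vertices of $M$ which are not interior to an ear. Each of them lies on $C_1$, $C_2$ or $C_3$, or lies on $Q$ or $Q^*$ at distance more than $36b$ from the ends. If $M_1$ contains at least $\ell/8$ heavy vertices, apply Lemma~\ref{lem:stable} to a suitable one of these five graphs. It gives disjoint stable paths with $O(\ell)$ vertices in total, at least $\ell/40$ of them heavy. Otherwise fewer than $\ell/8$ ears have a heavy end. The other ears are stable and contain at least $\ell-\ell/8-3\ell/8$ heavy vertices, so we again find such a family of paths.

Delete the vertices of this family from $F_1$ and add its paths. There are still $O(j+1)$ paths. Now repeatedly delete initial or final segments in which less than an $\alpha$-fraction of the vertices are light. The family is not affected, so at most $\frac{39}{40}\ell/(1-\alpha)\le0.98\ell$ vertices are deleted.
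\end{proof}

\section{Main proofs}\label{sec:main}

\subsection{Breaker's strategy}

We show that $\cyc(n,b)\le n-2b$ whenever $n>3b$. Breaker fixes a set $X$ of $b$ vertices avoiding Walker's starting vertex. While she has visited fewer than $n-2b$ vertices, he claims all unclaimed edges from her position to $X$. Suppose that she reaches an $(n-2b)$-th vertex $v$. Let $M$ be the set visited so far, and put $Y=V\setminus(M\cup X)$, so $|Y|=b$. From then on he claims all unclaimed edges from her position to $Y$.

She never visits $Y$, and all edges between $X$ and $M\setminus\{v\}$ are his. So each of her cycles lies in $M$ or in $X\cup\{v\}$, and has length at most $\max\{n-2b,b+1\}=n-2b$. This proves the upper bounds in both theorems.

\subsection{The exact result}

We prove the lower bound in {\bf Theorem~\ref{thm:exact}}. After Stages I--V, Walker makes \emph{attempts} to close a cycle. At the start of an attempt put $J=j+1$, take a forest $F$ from Lemma~\ref{lem:forest}, and let $Y$ be the union of the sets $Y(H)$ over its paths $H$. Both $J$ and $Y$ stay fixed during the attempt. She aborts the attempt at the first turn outside a grab at which $j+\ell$ has grown by more than $\alpha^2J$. She then retreats and starts a new attempt.

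We shall see that an attempt uses $O(J)$ probes and $O(J\ln n)$ further moves. The values of $J$ for the aborted attempts sum to at most $(j+\ell)/\alpha^2$. A retreat takes at most $2\ell$ moves, which is at most a constant times the growth of $j+\ell$ since the attempt began. As $j+\ell\le11b$, it follows inductively that Proposition~\ref{prop:count} applies throughout, that the game lasts at most $3n+O(b\ln n)<4n$ rounds, and that some attempt is not aborted.

Until an attempt is aborted we have $\kappa\le2KJ$, $\ell\le3J$ and $|Y|\le5J$. With $J^*=7KJ$, this gives the following property.
\begin{itemize}
\item[(P)] After a probe, Walker can move into any given set of $J^*$ vertices of $M$, and she can choose a light vertex outside $Y$ there.
\end{itemize}
Let $d=\lceil K^2\ln n\rceil$. An attempt consists of \emph{phases}. Let $k$ be the number of paths of $F$ at the start of a phase, and put $\lambda=\lceil24J^*/(kd)\rceil$. The phase has two parts.

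\stage{Part 1: attaching stars.} To \emph{treat} an end of $F$, Walker walks from it along its path until she stands on a light vertex $e$. The vertices before $e$ are \emph{trimmed}, that is, deleted from $F$. If she finds no such $e$, the whole path is trimmed and its ends need no further treatment. Otherwise she traverses $d$ edges $eq$, returning to $e$ each time. The \emph{window} of $q$ is the subpath of $F$ with $2\lambda+1$ vertices centred at $q$. She chooses $q\notin Y$ so that its window exists, contains no end, and avoids all earlier windows of this phase. This excludes $O(b+kd\lambda)=O(b\ln n)$ vertices, and Breaker claims $O(b\ln n)$ edges while she builds the star. So the choice is possible. Finally she returns to the vertex where the treatment began.

She reaches the ends as follows. Fix a closed walk which traverses each edge of a spanning tree of $W[M]$ twice, and let $\rho=\lceil2J^*/k\rceil$. For each of the $2k$ ends in turn, start from one of its occurrences on the walk, and assign to it the next $\rho$ traversals that are still unassigned. In total $O(J)<n$ traversals are assigned. They form maximal consecutive \emph{blocks}. A block belonging to $s$ ends has length $s\rho$ and passes through these ends.

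While at least $k$ ends belong to unprocessed blocks, these blocks contain at least $J^*$ distinct tree edges, and hence at least $J^*$ vertices. She makes a probe, ending at $p'$ say, and enters one of these blocks by (P). She treats all its ends and returns to $p'$. If this took $\tau$ moves, she then walks along $Q$ and reaches a light vertex within $\tau$ further moves. Indeed, $\tau=O(J\ln n)<\gamma n$. Since $p'$ was typical, failure would mean that Breaker had raised $(\tau+1)/2$ degrees by $0.4n$ each within $2\tau+2$ rounds, which is impossible.

Part 1 leaves fewer than $k$ untreated ends. It uses $O(k)$ probes, and $O(J+kd)$ further moves plus $O(1)$ moves for each trimmed vertex.

\begin{claim}\label{cl:trim}
At most $\alpha J$ vertices are trimmed during an attempt.
\end{claim}

\begin{proof}
At the start of the attempt, the vertices of $F$ outside $Y$ are light and the components of $F[Y]$ are stable. In Part 2 paths are cut only at edges with an endpoint outside $Y$. So from each of these components, trimming removes an initial and a final segment. It follows that at least an $\alpha$-fraction of the trimmed vertices were light at the start. They are heavy when trimmed, and $\ell$ has grown by at most $\alpha^2J$.
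\end{proof}

\stage{Part 2: joining paths.} Let $eq$ be a star edge at a treated end $e$, with an intact window. Rotate $F$ using $eq$, and delete at most $\lambda-1$ vertices from the new end. In this way any of the $\lambda$ vertices on the appropriate side of $q$ can replace $e$ as an end. We call them \emph{ports} of $e$. The operation needs no move and leaves all other windows intact.

At most $2k$ windows were partly trimmed in Part 1. By Claim~\ref{cl:trim}, any set of at least $k/4$ treated ends therefore has at least
\[
kd\lambda/4-2k\lambda-J\ge J^*
\]
ports. While $F$ has more than $0.9k$ paths, it has more than $0.8k+1$ treated ends, and Walker proceeds as follows.

She makes a probe, moves to a light port outside $Y$, and turns it into an end. She then makes a second probe, choosing the vertices $p$ outside $Y$ and the windows, and using each repetition as a rotation of $F$. So she finishes at an end $y$.

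If $k\ge2$, more than $0.8k-1\ge k/4$ treated ends lie on paths other than that of $y$. Choose the sides of their ports according to (R). By (P), she can move to one of these ports which is light and outside $Y$. After turning it into an end, we use her last edge to join two paths. If $k=1$, she moves to a port of the other end of the only path, which closes a cycle through all remaining vertices of $F$.

\medskip
Each phase reduces the number of paths to at most $0.9k$ or closes the cycle. So there are at most $11\ln n$ phases, and their values of $k$ sum to $O(J)$. This gives the stated bounds on the numbers of probes and moves. The use of ports deletes at most $2k(\lambda-1)\le48J^*/d$ vertices per phase, and hence at most $\alpha J$ in total. In an attempt which is not aborted, the cycle thus misses at most
\[
0.98\cdot1.01J+2\alpha J<J
\]
of the $n-2b+J-1$ vertices collected before the attempt. Its length is at least $n-2b$. \hfill$\Box$

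\subsection{Biases up to linear size}

We prove the lower bound in {\bf Theorem~\ref{thm:linear}}. Here Walker can afford $O(b)$ extra moves, and Section~\ref{sec:forest} is not needed.

\stage{Stage I.} Put $t=Kb$. This stage lasts fewer than $2t$ rounds, so at most $40b$ vertices have Breaker degree above $t/10$. Avoiding such vertices, Walker builds a path $v_1\dots v_t$. She then rotates $100b$ times with pivots outside $\{v_1,\dots,v_{t/2}\}$, each time to an end of Breaker degree at most $t/10$ that she has not used as an end before. Let $E$ be the set of these $100b$ ends. Finally she moves to a vertex $v_s$ with $s\le t/2$ and $d_B(v_s)\le t/10$. Put $H=\{v_s,\dots,v_t\}$. For each $e\in E$, the graph $W[H]$ has a Hamilton path from $v_s$ to $e$.

\stage{Stage II.} She applies Lemma~\ref{lem:path} with $Q_0=v_s$, $X=V\setminus H$ and $N=\emptyset$.

\stage{Stage III.} She keeps a path $Q$ starting at $v_s$, and we write $U=V\setminus(Q\cup H)$. Some vertices of $U$ will be \emph{anchored}. Such a vertex has two designated neighbours in $W$, its \emph{anchors}, which lie in $Q-v_s$. All anchors are distinct.

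At the start of each iteration she stands at the end of $Q$, which has at least $K^2b/2$ open edges. She rotates to a light end, and then to a quiet end $y$ which is not an anchor. Let $U'=\{z\in U:o(z)\ge K^2b\}$, and let $P$ be the set of unanchored vertices of $U'$.

Call $p\in Q$ \emph{eligible} if $yp$ is open, $p$ has distance at least $3$ on $Q$ from all anchors and both ends, and its successor $p'$ is light. All but $O(b)$ vertices are eligible. In the path obtained by rotating with pivot $p$, let $T_p$ be the set of predecessors of the anchors of $U'\setminus P$. Then $|T_p|=2|U'\setminus P|$. Suppose that some eligible $p$ satisfies
\begin{equation}\label{eq:pair}
o(p,P)+o(p',P\cup T_p)>2b.
\end{equation}
She moves to $p$. Either she can now move to $P$, or she completes the rotation and can then move from $p'$ to $P\cup T_p$. If she enters $z\in P$, the vertex she came from is its first anchor. She moves from $z$ to a second anchor and returns to the end of $Q$. If she enters $T_p$, she completes a rotation which makes an anchor the end of $Q$, and appends the vertex anchored there.

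Each iteration takes $O(1)$ moves and anchors or covers a vertex of $U$. So after $O(b)$ moves no eligible $p$ satisfies \eqref{eq:pair}. Let $T$ be the set of neighbours of anchors on $Q$, so that $|T|\le4|U|$. Every eligible $p$ now has
\[
d_B(p,P)+d_B(p',P)+d_B(p',T)\ge2|U'|-2b.
\]
Also, every vertex of $U\setminus U'$ has $n-O(b)$ Breaker edges to $Q$. Summing, we find that at least $n(|U|-b)-O(b^2)$ Breaker edges meet $U\cup T$. Since $e(B)\le4bn$, this gives $|U|\le6b$ and $|U\cup T|\le30b$. By Lemma~\ref{lem:path}(i), at least $(r_0-30b)Kb/4$ Breaker edges avoid $U\cup T$. Therefore
\[
n(|U|-b)+r_0Kb/4-O(b^2)\le e(B)\le b(n+2r_0)+O(b^2),
\]
and so $|U|\le2b+O(b^2/n)$.

\stage{Stage IV.} At most $n/10$ vertices of $Q$ have at most $2b$ open edges to $E$. From $y$, Walker rotates to an end with more such edges, and then moves to $E$. This closes a cycle on $Q\cup H$, of length at least $n-2b-O(b^2/n)$. The game has lasted at most $3n+O(b)$ rounds. \hfill$\Box$

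\section{Proof of Proposition~\ref{prop:count}}\label{sec:count}

We return to the notation of Section~\ref{sec:forest}. Unless stated otherwise, all sets refer to the turn considered in the proposition. Put $S=A_1\setminus P$ and
\begin{gather*}
\Gamma=\sum_{v\in G'}(b-o(v,A))^+,\qquad \Delta=\sum_{v\in G'}(o(v,A)-b)^+,\\
\Lambda=e_B(M)+e_B(A)+\Gamma,\qquad \cE=\alpha\big(\Lambda+n(j^++1)\big).
\end{gather*}
The quantity $\Lambda$ measures the edges that Breaker has wasted, and $\cE$ will absorb error terms. The sets $S$, $A\setminus A_1$ and $Z$ consist of heavy vertices, so each has size at most $9b$. Counting edges at heavy vertices gives
\begin{equation}\label{eq:heavy}
(1-2\alpha)n\ell\le e_B(M)\le\Lambda.
\end{equation}

\begin{claim}\label{cl:basic}
The number $g$ and all values of $\kappa$ from the moment of \eqref{eq:stop} on are at most $4\Lambda/(\gamma n)$. Moreover, $\Delta=O(b\Lambda/n)$, $|U|\le Kb/4$ and $r_0b\le4\Lambda/K$.
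\end{claim}

\begin{proof}
The defects in $G'$ sum to at most $2\Lambda$. If $\kappa$ had a value $\kappa'\ge1$, then more than $\gamma n$ vertices of $G'$ had defect at least $\kappa'$. At least $\gamma n/2$ of them are still in $G'$, so $\kappa'\le4\Lambda/(\gamma n)$.

Let $v$ be one of the non-hot vertices in \eqref{eq:stop}. Each later grab moves a vertex $z$ from $A$ to $M$, and this raises $\delta(v)$ whether or not $vz$ is open. So $\delta(v)\ge g$, and the bound on $g$ follows in the same way. The bound on $\Delta$ follows from Stage V.

The non-hot vertices in \eqref{eq:stop} had at least $|A|-b$ Breaker edges to $A$ each. Hence $|A|\le b+4b/\gamma$ and $|U|\le Kb/4$. Consequently the $r_0$ vertices of Lemma~\ref{lem:path}(i) have at least $Kb/2$ Breaker edges to $M$ each.
\end{proof}

\begin{claim}\label{cl:P}
We have $b-|P|\le2\alpha|S|+2\Lambda/n$.
\end{claim}

\begin{proof}
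We may assume that $\psi=b-|P|\ge1$. Each $z\in A\setminus A_1$ satisfies $o(z,G)\le b+1-o(z,P)=\psi+1+d_B(z,P)$. Hence
\[
\Gamma\ge\sum_{v\in G'}(b-o(v,A))\ge|G'|\psi-\alpha n|S|-9b(\psi+1)-e_B(A),
\]
and so $\Lambda\ge n\psi/2-\alpha n|S|$.
\end{proof}

\begin{claim}\label{cl:main}
We have $\Lambda+\frac12|Z||S|\le|G|j+(1+200\alpha)bi+\cE$.
\end{claim}

\begin{proof}
Let $r$ be the number of spent vertices, let $f=|M\setminus G|$, and write the number of Walker's moves so far as $|M|+r+x-1$. We first bound $x$ and $f$.

Let $s\le\ell+4\alpha i+8$ be the number of collected tail vertices. There have been at most $\ell+s+g$ grabs, each of at most $8$ moves, and
\begin{equation}\label{eq:frozen}
f\le1+2\ell+s+5(\ell+s+g).
\end{equation}
Stages I, II and III contribute at most $i$, $2r_0+2$ and $2\ell+4$ to $x$. With $O(1)$ exceptions, a move of Stage IV outside a grab either collects a vertex or leaves an inspected vertex of $L$. In the latter case we charge the move to that vertex. Outside grabs, each move of Stage V or of a probe enters a vertex which is then inspected, and we charge it to that vertex. No vertex is charged twice, so there are at most $r+f+1$ charged moves. Together with the hypothesis of the proposition, this gives
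\begin{equation}\label{eq:extra}
x+2f\le(1+200\alpha)i+2r_0+O\big(g+(j^++\ell+1)\ln n\big).
\end{equation}

Since $r\le|G\setminus G'|+f$, we have
\[
e(B)\le b(|M|+r+x)\le b(2|G|-|G'|+x+2f).
\]
Spent vertices have no open edge to $A$, so Breaker has exactly $|G||A|-b|G'|+\Gamma-\Delta$ edges between $G$ and $A$. He has at least $|Z|(|G|+|A_1|-b-1)$ edges between $Z$ and $G\cup A_1$. Adding his edges inside $M$ and inside $A$, and using $|A|+|Z|=2b-j$, we obtain
\[
\Lambda+|Z|(|A_1|-b-1)\le|G|j+\Delta+b(x+2f).
\]
By Claim~\ref{cl:P}, $|A_1|-b-1\ge|S|/2-1-2\Lambda/n$. Now apply \eqref{eq:heavy}, \eqref{eq:extra} and Claim~\ref{cl:basic}. The terms which do not appear in the statement sum to at most
\[
\frac{8\Lambda}{K}+O\Big(\frac{b\ln n}{n}\Big)\big(\Lambda+n(j^++1)\big)\le\cE.\qedhere
\]
\end{proof}

It remains to pay for the $i$ extra moves of Stage I. This is the purpose of the set $N$ and of the greedy moves.

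\begin{claim}\label{cl:tail}
If $bi>\cE$, then $e_B(A)+\frac12|Z||S|\ge(1+\frac1{3000})bi$.
\end{claim}

\begin{proof}
In Case Ia, \eqref{eq:marked} gives at least $h/2-\alpha i-1\ge\alpha i$ vertices of $M$ with Breaker degree at least $Kb$. As $|U|\le Kb/4$, we get $\Lambda\ge\alpha iKb/4$, and so $bi\le\cE$. Hence we are in Case Ib.

From $bi>\cE$ we see that $i$ is large, so $i\le2\beta b$ and $\Lambda\le bi/\alpha\le2\beta b^2/\alpha$. By \eqref{eq:heavy} and Claim~\ref{cl:basic}, each of $\ell$, $g$, $j^++1$ and $\Lambda/n$ is $O(bi/n)$, and hence at most $\beta i$. Thus $D$ still contains at least $(1-5\alpha)i$ thin vertices, and these lie in $S$. By Lemma~\ref{lem:path}(iii), no vertex of $P\setminus D$ lies in $N$, so each has at least $(1-6\alpha)i$ Breaker edges to $D$. Claim~\ref{cl:P} gives $|P\setminus D|\ge(1-20\alpha)b$. Therefore
\[
e_B(A)\ge(1-30\alpha)bi\qquad\text{and}\qquad|S|\ge(1-5\alpha)i.
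\]
The claim follows if $|Z|\ge b/1000$. Suppose instead that $|Z|<b/1000$, so that $|A|=2b-j-|Z|\ge1.99b$. We show that the greedy moves of Stage III could not have stopped.

Write $U_0\cap M=R_1\cup R_2$, where $R_1$ consists of the vertices collected by greedy moves and $R_2$ of those collected later. Call a vertex $v\in U_0$ outside the tail \emph{regular} if either $v\in A$ and $d_B(v,A)\le b/1000$, or $v\in G'$ and $\delta(v)\le b/1000$.

We first bound the number of spent vertices in $U_0$. Those spent in Stage IV were entered by runs, since all other vertices of $L$ lie in $Q^\circ$. They form a clique in $B$, because each had no open edge to $A$ at a time when the later ones were in $A$. So there are at most $\sqrt{2\Lambda}+1$ of them. Probes inspect only vertices of $Q^\circ$. Finally, whenever a hot vertex was spent in Stage V outside a probe, some vertex had just passed from $A$ to $Z$, and that vertex is still in $Z$. This accounts for at most $|Z|$ more. Since $f\le i$ by \eqref{eq:frozen}, the number of irregular vertices of $U_0$ is at most
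\[
i+f+2|Z|+\sqrt{2\Lambda}+1+2000\Lambda/b<b/100.
\]
By monotonicity, every regular vertex belonged to the current set $A\setminus D$ during the greedy moves for as long as it was uncollected. Also, edges which are open now were open then.

{\bf Case 1:} $|R_2|\ge b/10$. Every regular vertex $v$ has at least $1.05b$ open edges to $A\cup R_2$. This is clear for $v\in A$, and for $v\in G'$ the number is at least $b+|R_2|-1-\delta(v)$. The set $A\cup R_2$ was uncollected throughout the greedy moves. So whenever Walker had an open edge to an uncollected regular vertex, she moved to a vertex with at least $1.05b$ open edges to uncollected vertices. After Breaker's move, one of these still led to a regular vertex. By Lemma~\ref{lem:path}(ii) she had such an edge initially. Hence the greedy moves never stopped, which is absurd.

{\bf Case 2:} $|R_2|<b/10$. Then $|R_1|\ge Kb-|U|-|R_2|>b$, so $R_1$ has a last regular vertex $v$. From her turn at $v$ on, all but $0.11b$ of the uncollected vertices were regular vertices of the present set $A$. Each of the latter has at least $1.98b$ open edges to $A$. As $o(v,A)\ge0.999b$, she had an open edge from $v$ to one of them. Whenever she had such an edge, she moved to a vertex with at least $1.98b$ open edges to uncollected vertices. After Breaker's move she therefore had such an edge again. This is the same contradiction.
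\end{proof}

If $bi\le\cE$, Claim~\ref{cl:main} gives $\Lambda\le|G|j+3\cE$. Otherwise Claims~\ref{cl:main} and~\ref{cl:tail} give $e_B(M)+\Gamma+10^{-4}e_B(A)\le|G|j+\cE$. In both cases $(1-10^{-4})e_B(M)+10^{-4}\Lambda\le|G|j+3\cE$, and hence
\[
(1-10^{-4})e_B(M)+10^{-5}\Lambda\le|G|j+3\alpha n(j^++1).
\]
The right-hand side is negative if $j\le-1$, so $j\ge0$. It follows that $e_B(M)\le1.001n(j+1)$ and $\Lambda\le2\cdot10^5n(j+1)$. Now \eqref{eq:heavy} and Claim~\ref{cl:basic} give the remaining assertions of Proposition~\ref{prop:count}. \hfill$\Box$

\section{Concluding remarks}\label{sec:remarks}

{\bf The exact value for linear bias.} For $b$ of larger order than $n/\ln n$, we have not determined whether the error term in Theorem~\ref{thm:linear} is needed. The proof of Theorem~\ref{thm:exact} loses a logarithmic factor in two places: the epochs of Stage I and the phases of an attempt.

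\begin{problem}
Is there a constant $c>0$ such that $\cyc(n,b)=n-2b$ for all $1\le b\le cn$?
\end{problem}

\noindent{\bf Cycles of linear length.} Clemens and Tran~\cite{CT} asked for the largest bias against which Walker can create any cycle. By Theorem~\ref{thm:linear} and~\cite{BP}, this bias has order $n$, and so does the largest bias against which she can create a cycle of length at least $(1-\varepsilon)n$, for any fixed $0<\varepsilon<1$.

\begin{problem}
What is the supremum of the constants $a$ for which Walker can create a cycle of length $\Omega(n)$ against bias $\lfloor an\rfloor$?
\end{problem}

\end{document}
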